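# An efficient approximation scheme for dynamic assortment optimization with balanced market shares

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Housni, Feng and Topaloglu introduced dynamic assortment optimization under the multinomial logit (MNL) model with finite inventories and a balance constraint on expected sales. They gave a $(1/2-\delta)$-approximation, whose ratio improves only when every inventory is large. We give a $(1-\delta)$-approximation to the optimal adaptive policy for all inventories and all balance parameters. The algorithm is deterministic, runs in time $2^{\mathrm{poly}(1/\delta)}$ times a fixed polynomial in the input length, and satisfies every constraint exactly. To our knowledge, this is the first approximation scheme for the problem even without the balance constraint.

## 1. Introduction

### 1.1 The problem

Product $i\in[n]$ has revenue $r_i>0$, weight $v_i>0$ and integer stock $c_i\ge1$. There are $T$ customers, who arrive one at a time. A customer offered the set $S$ buys $i\in S$ with probability $v_i/(1+v(S))$, where $v(S)=\sum_{j\in S}v_j$. With the remaining probability she buys nothing. A *policy* offers sets of in-stock products, adaptively and possibly at random.

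Let $Y=Y(v,c,T)$ be the set of expected sales vectors of policies. It is a polytope, being the convex hull of the vectors of the finitely many deterministic policies. Given $\alpha\in[0,1]$, call $y$ *balanced* if every $y_i$ is either zero or at least $\alpha\max_jy_j$. The problem BMS-Dynamic of [1] is
$$\mathrm{OPT}=\max\{r\cdot y:\ y\in Y,\ y\text{ balanced}\}.$$
The case $\alpha=0$ is the classical dynamic MNL assortment problem with inventories. We write $|I|$ for the input length, with all numbers, including $T$, in binary.

### 1.2 Best previous results

El Housni, Feng and Topaloglu [1] solve the static problem exactly. For BMS-Dynamic, their Theorem 5.1 gives the ratio
$$\max\{1/2,\ 1-c_{\min}^{-1/2}\}-\delta ,$$
and they treat $\alpha=1$ by a separate algorithm. We know of no later improvement. The follow-up of Deng, Li and Liu [2] gives an FPTAS for a static variant without inventories.

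For $\alpha=0$, Ma, Simchi-Levi and Zhao [3] obtain $1-1/e$ under stationary demand. Ratios $1-O(c_{\min}^{-1/2})$ are also known [3, 4, 5], and Fadin and Topaloglu [6] derandomize such policies. These results allow more general choice models than ours.

When the initial stock is also a decision, constant factors are known [5, 7, 8]. The approximation scheme of Aouad and Segev [9] is for a different problem, in which the seller chooses the stock and must then display everything available.

### 1.3 New results

**Theorem 1.** For every $\delta\in(0,1)$ and $\alpha\in[0,1]$, a deterministic algorithm computes, in time $2^{\mathrm{poly}(1/\delta)}|I|^{O(1)}$, a policy and its exact expected sales vector $y$, such that $y$ is balanced and
$$r\cdot y\ge(1-\delta)\,\mathrm{OPT}.$$

The proof also shows that all of $Y$ can be approximated coordinate by coordinate.

**Theorem 2.** Suppose the input includes a rational polyhedron $Q$, given by inequalities, that meets $Y$. Within the same time bound one can find $z\in Q$ and a policy whose expected sales are exactly $(1-\delta)z$.

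The policies are randomized and are output as succinct descriptions. Running one on all $T$ customers takes expected time $2^{\mathrm{poly}(1/\delta)}(|I|T)^{O(1)}$.

### 1.4 Why a new method is needed

The analysis in [1] compares with a fluid bound $\Phi$, in which stock constraints hold only in expectation. Its policies keep each product's purchase probability fixed until that product sells out. Neither this benchmark nor this class of policies can give Theorem 1.

*The benchmark.* Take one product with $r=c=1$ and $v=1/(T-1)$. Then $\Phi=1$, while $\mathrm{OPT}\to1-1/e$.

*The policies.* Take $(r_1,v_1,c_1)=(1,1/T,1)$, $(r_2,v_2,c_2)=(1/(2T),T,T)$ and $\alpha=1/(2T)$. Offering product 1 until it sells, and product 2 afterwards, is balanced for large $T$ and earns $1-1/(2e)-o(1)$. A fixed-probability policy with initial no-purchase probability $p$ earns at most
$$1-e^{-p}+(1-p)/2+o(1)\le 1-(\ln2)/2+o(1).$$
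The ratio is below $0.81$.

Our proof has three parts.

1. MNL sales can be *deferred*: simulated now and carried out later. This bounds the relevant weights and makes abundant products interchangeable (Section 2).
2. Without the balance constraint, a near-optimal policy needs to react to the randomness of only $\mathrm{poly}(1/\delta)$ products (Section 3).
3. The balanced problem reduces to a short list of convex problems, each solved using the unconstrained algorithm (Sections 4 and 5).

Several ingredients are borrowed. Our thinning is akin to sub-assortment sampling [4], and the search over the sales scale follows [1]. Treating a small part of a system exactly and the rest in expectation is in the spirit of Anari et al. [11]. Section 4 applies the metarounding principle of Carr and Vempala [12] through Blackwell's approachability argument [13].

Throughout, $\varepsilon=1/\lceil100/\delta\rceil$ and
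$$\lambda_i=Tv_i,\qquad u_i=\min\{c_i,\lambda_i\}.$$
Every $y\in Y$ satisfies $y\le u$. "Efficient" means time $2^{\mathrm{poly}(1/\varepsilon)}$ times a fixed polynomial in the input length.

## 2. Simulation tools

For $x\in\mathbb R^n_{\ge0}$ put $x_0=1-\sum_ix_i$, and let
$$P(v)=\{x\ge0:\ x_i\le v_ix_0\text{ for all }i\}.$$
We use one known fact [10, Theorem 1; see also 1, Section 2.1]: *$P(v)$ is exactly the set of purchase-probability vectors of random assortments, and a distribution realizing a given $x\in P(v)$ can be computed in polynomial time.* The set $P(v)$ is convex and closed under decreasing coordinates.

**Simulation.** Consider a random process that is generated step by step. Suppose that, given the past, the next step contains disjoint events $E_1,\dots,E_n$ whose probabilities form a vector $x\in P(v)$. A policy can then generate the process so that the customer buys $i$ exactly when $E_i$ occurs. It offers a random assortment realizing $x$, observes the outcome, and samples the step conditionally on that outcome. Rejection sampling does this in at most $n+1$ trials on average.

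In particular, we may simulate a policy and keep only some of its sales as real sales. Such policies have private memory, but this does not enlarge $Y$. Indeed, averaging each purchase vector given the sales history gives a policy in the sense of [1] with the same law of sales.

**Overflow.** Suppose that in each of $T$ periods a product is demanded with conditional probability at most $p$, and let $X$ be the total demand. After the $c$-th demand, the expected further demand is at most $Tp$. So $\mathbb E(X-c)^+\le Tp\Pr(X\ge c)$, and Markov's inequality gives
$$\mathbb E\min\{X,c\}\ge(1-Tp/c)\,\mathbb EX.\tag{1}$$

If $c_i\le T$, we can sell product $i$ alone with purchase probability $u_i/(2T)$ while stock lasts. By (1), this sells at least $u_i/4$ units in expectation.

**Lemma 1 (scaling).** Let $y\in Y(v,c,T)$.

- (a) If $\theta\in[0,1]^n$ and $v_i'\ge\theta_iv_i$ for all $i$, then $(\theta_iy_i)_i\in Y(v',c,T)$. In particular, $Y$ is closed under decreasing coordinates.
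- (b) If $c'\le c$, then $(y_ic_i'/c_i)_i\in Y(v,c',T)$.
- (c) If $T'\le T$, then $(T'/T)y\in Y(v,c,T')$.
- (d) If $c_i'\ge\min\{c_i,\lambda_i/\varepsilon\}$ for all $i$, then $(1-\varepsilon)y\in Y(v,c',T)$.

*Proof.* Simulate a policy attaining $y$.

(a) Keep each sale of $i$ with probability $\theta_i$. The new purchase vector satisfies $x_i'=\theta_ix_i\le v_i'x_0\le v_i'x_0'$.

(b) Mark a uniformly random $c_i'$-subset of $[c_i]$. Keep the $j$-th sale of $i$ if $j$ is marked.

(c) Use real customers in a uniformly random $T'$-subset of the periods, and simulate the other periods privately.

(d) Keep the first $c_i'$ sales of $i$. Apply (1) with $p=v_i$, and then (a). ∎

**Deferring a set $D$.** Simulate a policy. When it offers $S$, do the following.

- For each $i\in S\cap D$, with probability $v_i/(1+v(S))$, record a simulated sale of $i$ and use no real customer.
- Otherwise offer $S\setminus D$ to the next real customer and record her choice.

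The second case has probability $(1+v(S\setminus D))/(1+v(S))$, so the recorded outcome has exactly the MNL law for $S$. Products outside $D$ therefore keep their expected sales, and each simulated sale in $D$ leaves one real customer unused. No product of $D$ is ever displayed.

**Lemma 2 (capping weights).** If $v_i'=\min\{v_i,\ c_i/(\varepsilon^2T)\}$, then $(1-\varepsilon)^2Y(v,c,T)\subseteq Y(v',c,T)$.

*Proof.* First allow $T+\lfloor\varepsilon T\rfloor$ customers. Run a policy attaining $y$, deferring $D=\{i:v_i'<v_i\}$. Regard the $X_i\le c_i$ simulated sales of each $i\in D$ as a debt. There remain $\sum_{i\in D}X_i+\lfloor\varepsilon T\rfloor$ customers. Offer each of them all products with unpaid debt.

Imagine this last stage continued indefinitely, and let $N_i$ count its no-purchases before the debt of $i$ is paid. While $i$ is offered, the odds of no purchase against a purchase of $i$ are $1:v_i'$. Conditionally on the debts,
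$$\mathbb EN_i=X_i/v_i'\le\varepsilon^2T.$$
So $N_i\le\lfloor\varepsilon T\rfloor$ with conditional probability at least $1-\varepsilon$. In that event the debt is paid before the customers run out. Expected sales are thus at least $(1-\varepsilon)y$. Finish with Lemma 1(c) and (a). ∎

**Lemma 3 (reallocation).** Let $y\in Y$ and $D\subseteq[n]$. Suppose $z\ge0$ agrees with $y$ outside $D$, and
$$z_i\le\varepsilon^2u_i\quad(i\in D),\qquad z(D)\le y(D)+\varepsilon T.$$
Then $(1-\varepsilon)^3z\in Y$.

*Proof.* With probability $1-\varepsilon$, run a policy attaining $y$ with $D$ deferred. With probability $\varepsilon$, leave all $T$ customers unused. The expected number of unused customers is
$$\mu=(1-\varepsilon)y(D)+\varepsilon T\ \ge\ \max\{\varepsilon T,\ (1-\varepsilon)z(D)\}.$$

For each unused customer, use purchase probabilities $x_i=(1-\varepsilon)^2z_i/\mu$ for $i\in D$, while stock lasts. Then $x_0\ge\varepsilon$ and $x_i\le\varepsilon u_i/T\le\varepsilon v_i$, so $x\in P(v)$.

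Ignoring stock, the expected demand for $i\in D$ is $(1-\varepsilon)^2z_i$. Since $Tx_i/c_i\le\varepsilon$, inequality (1) shows that its expected sales are at least $(1-\varepsilon)^3z_i$. Outside $D$, expected sales are $(1-\varepsilon)z_i$. Apply Lemma 1(a). ∎

Let $G=\{\lceil(1+\varepsilon)^j\rceil:j\ge0\}$. Rounding a positive integer down to $G$ loses a factor of at most $1+\varepsilon$. Call an instance *regular* if each $\lambda_i$ is an integer power of $1+\varepsilon$, each $c_i$ lies in $G$, and
$$c_i\le T,\qquad \lambda_i\le2c_i/\varepsilon^2,\qquad c_i\le1+2\lambda_i/\varepsilon.\tag{2}$$

**Lemma 4.** One can efficiently compute a regular instance with $v'\le v$ and $c'\le c$ such that $(1-\varepsilon)^5Y(v,c,T)\subseteq Y(v',c',T)$.

*Proof.* Cap $c_i$ at $T$, which costs nothing. Then perform these steps in order:

1. Cap $\lambda_i$ at $c_i/\varepsilon^2$, using Lemma 2.
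2. Cap $c_i$ at $\lceil\lambda_i/\varepsilon\rceil$, using Lemma 1(d).
3. Round $\lambda_i$ down to a power of $1+\varepsilon$, using Lemma 1(a).
4. Round $c_i$ down to $G$, using Lemma 1(b).

After step 2 we have $\lambda_i\le c_i/\varepsilon^2$ and $c_i\le1+\lambda_i/\varepsilon$. Each rounding loses a factor of less than 2, so (2) holds. ∎

Since $P(v')\subseteq P(v)$, a policy for the regular instance can be run on the original instance with the same sales.

## 3. Maximizing revenue without the balance constraint

Put $\beta=1-30\varepsilon$.

**Proposition 5.** Given a regular instance and rational $w\ge0$, one can efficiently compute a policy and its exact sales vector $y$ with
$$w\cdot y\ge\beta\max_{y'\in Y}w\cdot y'.$$
The bit length of $y$ is at most $2^{\mathrm{poly}(1/\varepsilon)}|I|^{O(1)}$, independently of $w$.

In this section "revenue" refers to $w$, and we assume $w\ne0$. Set
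$$b=\varepsilon^{-2},\qquad C=\varepsilon^{-3},\qquad \Lambda=2\varepsilon^{-5}.$$

### 3.1 Reduction to items of bounded size

We replace the products by *items*, each with stock at most $C$ and with $\varepsilon\le\lambda\le\Lambda$. By (2), a product with $c_i\le C$ and $\lambda_i\ge\varepsilon$ already qualifies. Two disjoint cases remain.

**Products with $c_i>C$.** Split the product into $k=\lfloor c_i/b\rfloor$ items, each with stock $b$, weight $v_i/k$ and revenue $w_i$. We have $(1-\varepsilon)c_i\le kb\le c_i$. Together with (2), this gives
$$\varepsilon\le\varepsilon b/4\le\lambda_i/k\le4\varepsilon^{-4}\le\Lambda.$$

To imitate a product policy, send each sale to a uniformly random one of the $k$ items, and drop the sale if that item is sold out. From $X\le c_i$ sales we keep on average
$$\psi(X)=k\,\mathbb E\min\{\mathrm{Bin}(X,1/k),b\}.$$
The function $\psi$ is nondecreasing and concave, with $\psi(0)=0$. Since $\mathrm{Bin}(kb,1/k)$ has mean $b$ and variance at most $b$,
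$$\psi(X)\ge\frac X{c_i}\psi(kb)\ge\frac X{c_i}\,k(b-\sqrt b)\ge(1-\varepsilon)^2X.$$

**Products with $\lambda_i<\varepsilon$.** Call these *tiny*. Sort them by nonincreasing revenue, and cut the list into consecutive bundles with total $\lambda$ in $[\varepsilon,2\varepsilon)$. If necessary, pad the last bundle with a dummy product of revenue zero. A bundle $H$ becomes an item with stock 1, weight $v_H=\sum_{i\in H}v_i$ and revenue $w_H=\sum_{i\in H}w_iv_i/v_H$.

To imitate a product policy, consider a period in which its purchase vector is $x$. Let $\sigma=\sum_{i\text{ tiny}}x_i/x_0$. Take the shortest initial segment of bundles with total weight at least $\sigma$. Its weight is at most $\sigma+2\varepsilon$. Because $x_i/x_0\le v_i$ and the list is sorted, the segment satisfies
$$\sum_Hw_Hv_Hx_0\ge\sum_{i\text{ tiny}}w_ix_i.$$

Give each bundle in the segment purchase probability $v_Hx_0/(1+2\varepsilon)$. Keep each simulated sale of a non-tiny product with probability $1/(1+2\varepsilon)$. The new no-purchase probability is at least
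$$1-\frac{1-x_0+2\varepsilon x_0}{1+2\varepsilon}\ \ge\ \frac{x_0}{1+2\varepsilon},$$
so the new vector is feasible. Finally, keep only the first sale of each bundle. By (1), this retains a fraction at least $1-2\varepsilon$ of its expected sales.

**The item instance.** Round each item's $\lambda$ down to the form $\varepsilon(1+\varepsilon)^j$, using Lemma 1(a). Only $\mathrm{poly}(1/\varepsilon)$ pairs $(\lambda,c)$ are now possible. The optimal revenue $V$ of the item instance satisfies
$$V\ge(1-7\varepsilon)\max_{y'\in Y}w\cdot y'.\tag{3}$$

Conversely, any item policy gives a product policy with the same revenue. Merge the pieces of each split product, and turn a sale of bundle $H$ into a sale of $i\in H$ with probability proportional to $v_i$. A dummy sale becomes a no-purchase. This respects weights and stocks, and it maps sales vectors by an explicit linear map.

There are at most $nT$ items. We store identical items by multiplicity, which takes $O(n)$ records.

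From now on, indices $i$ in this section refer to items. For every set $S$ of at most $T$ items,
$$V\ge\frac\varepsilon4\,w(S).\tag{4}$$
To see this, give each item of $S$ purchase probability $\varepsilon/(2T)\le v_i/2$ and apply (1).

Fix the following integers, all of size $\mathrm{poly}(1/\varepsilon)$:
$$M=\Lambda/\varepsilon,\qquad m=(\text{number of possible pairs }(\lambda,c))\cdot(2M/\varepsilon^2+1),$$
$$J=12MmC/\varepsilon^2,\qquad K=(2MC/\varepsilon^2)^2,\qquad T_0=(CMJ)^2.$$

### 3.2 Short horizons: $T\le T_0$

Round revenues down to multiples of $\varepsilon^2w_{\max}/T$. By (4), the loss is at most $\varepsilon^2w_{\max}\le4\varepsilon V$. The items now fall into $\mathrm{poly}(1/\varepsilon)$ classes with equal $(\lambda,c,w)$.

Use dynamic programming. The state records the period and the number of items in each *group*, where a group is specified by a class and a remaining stock. At most $T_0$ sales occur, so only $2^{\mathrm{poly}(1/\varepsilon)}$ states are reachable.

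The Bellman objective is linear-fractional, hence monotone, in the number of items offered from any one group. So it suffices to offer each group entirely or not at all, which leaves $2^{\mathrm{poly}(1/\varepsilon)}$ actions.

The resulting policy is optimal for the rounded revenues and is symmetric within each class. A forward recursion gives the exact expected sales of each class, and hence of each item. Its revenue is at least $(1-4\varepsilon)V$.

### 3.3 Long horizons: a small control problem

Assume $T>T_0$. Call the $\lfloor T/M\rfloor$ items of highest revenue *high* (all items, if there are fewer). Call the others *low*. Let $W$ be the sum of the high items' revenues. By (4) and the choice of $M$,
$$\sum_{i\text{ high}}v_i\le\varepsilon,\qquad W\le4V/\varepsilon,\qquad w_i\le2MW/T\ \text{ for low }i.\tag{5}$$

Round the low revenues down to multiples of $\varepsilon^2W/T$, losing at most $\varepsilon^2W\le4\varepsilon V$. We use the rounded revenues below. The low items form at most $m$ classes $a$, with common parameters $(v_a,c_a,w_a)$.

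Call the $K$ high items of highest revenue *tracked* (all of them, if there are fewer). Every other high item is *untracked* and has revenue at most $W/K$.

Put
$$s=\lceil T/(bJM)\rceil,\qquad g=bs,\qquad \Delta=Jg,\qquad q_i=v_i\Delta.$$
Then
$$T/M\le\Delta\le2T/M\le\varepsilon T,\qquad q_i\le2\varepsilon.$$

The *control problem* runs in phases. In phase $k$, each high item $i$ has an arrival indicator $\xi_{ik}\sim\mathrm{Bernoulli}(q_i)$, independently of all others. Write
$$A_i(k)=\min\Big\{c_i,\sum_{l\le k}\xi_{il}\Big\},\qquad Z_k=\sum_{i\text{ untracked}}w_iA_i(k),\qquad \bar Z_k=\mathbb EZ_k.$$

For each low class $a$, the controller keeps numbers $F_{a,j}$ for $1\le j\le c_a$, initially zero. They represent how many items of the class have used at least $j$ units. Let $F_{a,0}$ be the size of the class.

After $k$ phases the controller either stops or plays another phase. If it plays, it observes that phase's tracked arrivals. It then simultaneously increases the $F_{a,j}$ by amounts
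$$f_{a,j}\in g\mathbb Z,\qquad0\le f_{a,j}\le q_a(F_{a,j-1}-F_{a,j}).\tag{6}$$
It must always respect the budget
$$k\Delta+\sum_{a,\,j\ge1}F_{a,j}\le(1+2\varepsilon)T.\tag{7}$$
If it stops after $\kappa$ phases, it receives
$$\sum_{i\text{ tracked}}w_iA_i(\kappa)+\bar Z_\kappa+\sum_{a,\,j\ge1}w_aF_{a,j}.$$

By (7), $k\le2M$ and $F_{a,j}/g\le2MJ$ for $j\ge1$. The state consists of $k$, the tracked counts $A_i(k)$, and $F$. There are therefore at most
$$(2M+1)(C+1)^K(2MJ+1)^{mC}=2^{\mathrm{poly}(1/\varepsilon)}$$
states, and at most as many actions. Backward induction efficiently finds an optimal deterministic controller. Let $U$ be its value. The same induction shows that side information independent of future tracked arrivals cannot increase the value.

**Lemma 6.** $U\ge(1-15\varepsilon)V$.

*Proof.* Take an optimal item policy for the rounded revenues. It earns at least $(1-4\varepsilon)V$.

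*Step 1: Poisson clocks.* Give item $i$ a Poisson clock of rate $v_i$, and give the no-purchase option a clock $N_0$ of rate 1. All clocks are independent. When the policy offers $S$, let the customer's choice be the next clock to ring in $S\cup\{0\}$. This reproduces the MNL probabilities.

Phase $k$ is the time interval $((k-1)\Delta,k\Delta]$. Since $1-e^{-q_i}\le q_i$, extra independent coins let us define independent variables $\xi_{ik}\sim\mathrm{Bernoulli}(q_i)$, for all items, such that $\xi_{ik}=1$ whenever clock $i$ rings in phase $k$.

*Step 2: stopping.* Let $\kappa$ be the first $k\ge1$ such that either all $T$ customers have been served by time $k\Delta$, or $N_0(k\Delta)<k\Delta-\varepsilon T$. At least $(\kappa-1)\Delta-\varepsilon T$ customers buy nothing. Hence
$$\kappa\Delta+\text{total sales}\le(1+2\varepsilon)T,\tag{8}$$
and in particular $\kappa\le2M$.

By Chebyshev's inequality and a union bound, the second stopping condition occurs with probability at most $2M\cdot4T/(\varepsilon T)^2\le\varepsilon$. When it occurs, the conditional expected remaining revenue is at most $V$. So the expected revenue up to time $\kappa\Delta$ is at least $(1-5\varepsilon)V$.

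Call a sale *counted* if it is its item's first sale in some phase $k\le\kappa$. Any other sale of $i$ up to time $\kappa\Delta$ is a ring of clock $i$ within time $\Delta$ after a counted sale of $i$. By the strong Markov property, the expected number of these is at most $q_i\le2\varepsilon$ times the expected number of counted sales of $i$. Thus
$$\mathbb E[\text{counted revenue}]\ge(1-7\varepsilon)V.\tag{9}$$

*Step 3: high items.* Item $i$ has at most $A_i(\kappa)$ counted sales. By independence,
$$\operatorname{Var}Z_k\le C^2\sum_{i\text{ untracked}}w_i^2\le C^2W^2/K.$$
Although $\kappa$ may depend on untracked arrivals, we still have
$$\mathbb E[Z_\kappa-\bar Z_\kappa]\le\sum_{k=1}^{2M}\mathbb E|Z_k-\bar Z_k|\le\frac{2MCW}{\sqrt K}=\varepsilon^2W.\tag{10}$$

*Step 4: low items.* Fix a low class and drop the index $a$. Let $X_j^k$ be the number of its items with at least $j$ counted sales in the first $k$ phases.

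The increment $X_j^k-X_j^{k-1}$ is at most $T$. It is also at most the number of items that had exactly $j-1$ counted sales before phase $k$ and have $\xi_{ik}=1$. Given the past, that number is binomial with mean $\mu=q(X_{j-1}^{k-1}-X_j^{k-1})$.

Put $e_j^k=(X_j^k-X_j^{k-1}-\mu)^+$. If $\mu\ge T$, then $e_j^k=0$. Otherwise its conditional mean is at most $\sqrt\mu$. So $\mathbb Ee_j^k\le\sqrt T$, and
$$X_j^k\le(1-q)X_j^{k-1}+qX_{j-1}^{k-1}+e_j^k.\tag{11}$$

Define a controller that watches the simulated policy, stops at $\kappa$, and in each phase $k\le\kappa$ sets
$$F_j^k=\Big\lfloor\min\big\{X_j^k,\ (1-q)F_j^{k-1}+qF_{j-1}^{k-1}\big\}\Big\rfloor_g\qquad(j\ge1).$$
Here $\lfloor\cdot\rfloor_g$ rounds down to a multiple of $g$.

Inductively, $F_j^{k-1}\le X_j^{k-1}$ and $F_j^{k-1}\le F_{j-1}^{k-1}$. Both entries of the minimum are therefore at least $F_j^{k-1}$, and
$$F_j^{k-1}\le F_j^k\le F_{j-1}^{k-1}\le F_{j-1}^k.$$
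This continues the induction and shows that the increments satisfy (6). The budget (7) follows from $F\le X$ and (8).

Let $d_k=\max_{j\ge0}(X_j^k-F_j^k)$. By (11), $d_k\le d_{k-1}+g+\sum_je_j^k$. Hence
$$\mathbb Ed_\kappa\le2M(g+C\sqrt T)\le6T/J,$$
where we used $g\le2T/(MJ)$ and $\sqrt T\ge CMJ$. Summing over classes and levels and using (5), replacing $X$ by $F$ loses expected revenue at most
$$mC\cdot\frac{2MW}T\cdot\frac{6T}J=\varepsilon^2W.\tag{12}$$

*Step 5: conclusion.* This controller's information after phase $k$ is independent of later arrivals, so its expected payoff is at most $U$. By (9), (10), (12) and (5),
$$U\ge(1-7\varepsilon)V-2\varepsilon^2W\ge(1-15\varepsilon)V.\qquad∎$$

### 3.4 Implementing the controller

**Lemma 7.** The optimal controller yields an item policy with revenue at least $(1-8\varepsilon)U$. Its exact sales vector is efficiently computable.

*Proof.* First allow $T'=\lfloor(1+3\varepsilon)T\rfloor$ customers. The policy works in rounds $k=1,\dots,\kappa+1$. Round $k$ does two things at once:

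- it generates the high arrivals of phase $k$, if $k\le\kappa$;
- it carries out the low increments $f$ chosen in phase $k-1$, with $f=0$ in round 1.

Both tasks are known when the round starts. The round has $B=\Delta+\sum_{a,j}f_{a,j}$ periods. By (7), all rounds fit into $T'$ periods, and we offer nothing afterwards. Put $\theta=(1-2\varepsilon)^2$.

*High items.* Independently for each high item $i$, generate an arrival with probability $q_i$, at a uniformly random period of the round. We do this sequentially. If $i$ has not yet arrived in this round, it arrives in period $t$ with probability
$$\eta_i=\frac{q_i}{B-(t-1)q_i}\le\frac{v_i\Delta}{(1-2\varepsilon)B}.$$
Otherwise $\eta_i=0$.

By (5), $\sum_i\eta_i\le2\varepsilon$. So $i$ is the only arrival in this period with probability at least $(1-2\varepsilon)\eta_i$. If $i$ has had fewer than $c_i$ earlier arrivals, designate a subevent of this event, of probability exactly $x_i=\theta\eta_i$, as a real sale of $i$. These subevents are disjoint, and
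$$x_i\le(1-2\varepsilon)v_i\Delta/B.\tag{13}$$

*Low items.* Each low item has a *level*, initially zero, that bounds its real sales. We maintain that $F_{a,j}$ items of class $a$ have level at least $j$, where $F$ includes the increments already carried out.

Pool $(a,j)$ consists of the items of class $a$ at level $j-1$ when the round starts. Let its size be $p$, and write $f=f_{a,j}$. By (6), $f\le q_ap$. Pools with $f=0$ are not offered.

Divide the round into $s$ blocks of $B/s$ periods, and give the pool a quota of $f/s$ sales per block. Both numbers are integers. Until the current block's quota is met, give the pool total purchase probability $\theta f/B$, spread equally over its items not yet sold in this round. There are always at least $p-f\ge(1-2\varepsilon)p$ such items, so (13) holds for them too.

At the end of the round, raise the level of exactly $f$ items of the pool: those that were sold, and uniformly random others. This maintains the invariant and respects the stocks.

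*Feasibility.* By (5) and (13),
$$x_0\ge1-\frac{\sum f_{a,j}}B-\frac{\varepsilon\Delta}B=\frac{(1-\varepsilon)\Delta}B.$$
Together with (13), this gives $x\in P(v)$. Using auxiliary randomness, place the low sale events in the complement of the high sale events. The simulation principle of Section 2 now gives a policy.

*Exact sales.* A high item sells exactly $\theta\,\mathbb EA_i(\kappa)$ units in expectation. The controller's stopping time depends only on tracked arrivals. It is therefore independent of the untracked arrivals, and $\mathbb EZ_\kappa=\mathbb E\bar Z_\kappa$.

Given the history at the start of a round, a pool with $f>0$ has expected sales exactly
$$s\,\mathbb E\min\{\mathrm{Bin}(B/s,\ \theta f/B),\ f/s\}.\tag{14}$$
Since $f/s\ge b=\varepsilon^{-2}$, this is at least $\theta f-s\sqrt{f/s}\ge(1-5\varepsilon)f$. So the total revenue is at least $(1-5\varepsilon)U$.

The number of trials in (14) is $B/s\le bJ(2M+1)=\mathrm{poly}(1/\varepsilon)$. A forward recursion over the controller's states thus gives, as exact rationals, the law of $\kappa$, the sales of the tracked items, and the sales of each low class. The sales of untracked items follow from the law of $\kappa$. Items in a low class have equal expected sales by symmetry.

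Finally, Lemma 1(c) returns to $T$ customers. It multiplies all sales by exactly $T/T'\ge1-3\varepsilon$. ∎

*Proof of Proposition 5.* Combine (3) with Section 3.2, or with Lemmas 6 and 7. The total relative loss is at most $(7+15+8)\varepsilon$. The sales vector depends on $w$ only through discrete choices, namely the bundles, the classification of items and the actions. The bound on its bit length is therefore independent of $w$. ∎

## 4. Attaining prescribed expected sales

Put $\gamma=(1-\varepsilon)\beta\ge1-31\varepsilon$.

**Proposition 8.** Given a regular instance and a rational polyhedron $Q$, an efficient algorithm either reports failure or returns $z\in Q$ and a policy with expected sales exactly $\gamma z$. It does not fail if $Q\cap Y\ne\emptyset$.

*Proof.* Intersect $Q$ with the box $0\le z\le u$, and fail if the result is empty. Let $N=64n^3/\varepsilon^2$ and $d^0=0$. For $t=1,\dots,N$, do the following.

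1. Set $w_i=(d_i^{t-1})^+/u_i$.
2. Obtain a policy with sales $y^t$ from Proposition 5.
3. Find a vertex $z^t$ of $Q$ minimizing $w\cdot z$.
4. Set $d^t=d^{t-1}+h^t$, where $h_i^t=(\beta z_i^t-y_i^t)/u_i\in[-1,1]$.

Suppose $y^*\in Q\cap Y$. Then $w\cdot y^t\ge\beta\,w\cdot y^*\ge\beta\,w\cdot z^t$, which says that $(d^{t-1})^+\cdot h^t\le0$. Hence
$$\|(d^t)^+\|_2^2\le\|(d^{t-1})^++h^t\|_2^2\le\|(d^{t-1})^+\|_2^2+n.$$
So $d_i^N\le\sqrt{nN}$. The averages $\bar y$ and $\bar z\in Q$ of the iterates therefore satisfy
$$\bar y_i\ge\beta\bar z_i-\frac{\varepsilon u_i}{8n}\quad\text{for all }i.\tag{15}$$
The algorithm fails if (15) does not hold.

For each $i$, Proposition 5 applied to the $i$-th unit vector gives a policy selling at least $\beta u_i/4\ge u_i/8$ units of $i$. Run each of these $n$ policies with probability $\varepsilon/n$, and each of the $N$ earlier policies with probability $(1-\varepsilon)/N$. By (15), this mixture has sales $y\ge\gamma\bar z$.

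The vector $y$ is positive and known exactly. Keeping each sale of $i$ with probability $\gamma\bar z_i/y_i$ gives sales exactly $\gamma\bar z$.

The bit lengths of $y^t$ and $z^t$ are bounded independently of $w$, so the whole computation is efficient. ∎

*Proof of Theorem 2.* Apply Lemma 4, and then apply Proposition 8 to $(1-\varepsilon)^5Q$. This gives sales $\gamma(1-\varepsilon)^5z$ for some $z\in Q$. Since $\gamma(1-\varepsilon)^5\ge1-\delta$, Lemma 1(a) reduces them to exactly $(1-\delta)z$. ∎

## 5. Choosing which products to sell

We now prove Theorem 1. For $\alpha=0$ it follows from Lemma 4 and Proposition 5, so assume $\alpha>0$.

Balance is invariant under scaling. By Lemma 4 we may therefore work with a regular instance whose optimum $\mathrm{OPT}'$ is at least $(1-\varepsilon)^5\mathrm{OPT}$. Selling a single product is balanced, so $\mathrm{OPT}'\ge r_1u_1/4$. Write $\bar r=\sum_ir_i$.

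### The guesses

Enumerate the integer powers $L$ and $R$ of $1+\varepsilon$ with
$$\frac{r_1u_1}{8\bar r}\le L\le T,\qquad\frac{r_1u_1}{32}\le R\le T\bar r.$$
There are polynomially many pairs, in $|I|$ and $1/\varepsilon$. Put $\ell=\alpha L$. Call a product

- *scarce* if $u_i<\ell$;
- *critical* if $\ell\le u_i<\ell/\varepsilon^2$;
- *abundant* if $u_i\ge\ell/\varepsilon^2$.

The *type* of a product is $(v_i,c_i)$. By (2), $\lambda_i\le2u_i/\varepsilon^2$ and $c_i\le1+2u_i/\varepsilon$. So a critical product has
$$\ell\le\lambda_i\le2\ell/\varepsilon^4,\qquad\max\{1,\ell\}\le c_i\le3\max\{1,\ell\}/\varepsilon^3.$$
By regularity, the number of critical types is $\nu=O(\varepsilon^{-2}\log^2(1/\varepsilon))$, independently of $\alpha$.

Sort each critical type by nonincreasing revenue, and guess a prefix of it with length in $\{0\}\cup G$. Call the products in these prefixes *selected*. Each type has $O((1+\ln n)/\varepsilon)$ possible lengths. Since $(1+\ln n)^\nu\le e\,\nu!\,n$, there are at most $2^{\mathrm{poly}(1/\varepsilon)}n$ selections.

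### The algorithm for one guess

Let $Q$ be defined by $r\cdot z\ge R$ and
$$z_i\in[\ell,L]\ \text{ if }i\text{ is selected},\qquad z_i\in[0,L]\ \text{ if }i\text{ is abundant},\qquad z_i=0\ \text{ otherwise}.$$

Apply Proposition 8 to $Q$, and discard the guess on failure. Otherwise we obtain $z\in Q$ with $\gamma z\in Y$.

Let $D$ be the set of abundant products with $z_i<\ell$. Define $z'$ by giving the value $\ell$ to the $\lceil z(D)/\ell\rceil$ products of highest revenue in $D$, and zero to the rest of $D$. Leave the other coordinates unchanged. Then
$$z'\in(\{0\}\cup[\ell,L])^n,\qquad r\cdot z'\ge r\cdot z\ge R,\qquad z'(D)\le z(D)+\ell.$$
In particular, $z'$ is balanced.

For $i\in D$ we have $z_i'\le\ell\le\varepsilon^2u_i\le\varepsilon T$. Lemma 3, applied to $\gamma z$ and $\gamma z'$, therefore gives $(1-\varepsilon)^3\gamma z'\in Y$. Apply Proposition 8 to this single point. It returns a policy whose expected sales are exactly
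$$(1-\varepsilon)^3\gamma^2z'.$$
This vector is balanced and has revenue at least $(1-\varepsilon)^3\gamma^2R$. The algorithm returns the best policy over all guesses.

### Some guess is good

Let $y$ be optimal for the regular instance. Its largest coordinate lies in $[r_1u_1/(4\bar r),\,T]$. Scale $y$ down, by a factor of at most $1+\varepsilon$, so that this coordinate equals one of the enumerated values $L$. All positive coordinates now lie in $[\ell,L]$. Since $y\le u$, scarce products have zero sales.

The set $Y$ is invariant under permuting products of one type. Within each critical type, rearrange the coordinates of $y$ in nonincreasing order along the revenue order. This preserves membership in $Y$ and does not lower revenue.

The support in each critical type is now a prefix, and $r_iy_i$ is nonincreasing along it. Round the length of each nonempty prefix down to $G$, and set the removed coordinates to zero. This retains at least a fraction $1/(1+\varepsilon)$ of the revenue.

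The resulting vector lies in $Y$. It also lies in $Q$ for some guess with $R\ge\mathrm{OPT}'/(1+\varepsilon)^3$, so that guess is not discarded. The returned revenue is at least
$$(1-\varepsilon)^{11}\gamma^2\,\mathrm{OPT}\ge(1-73\varepsilon)\,\mathrm{OPT}\ge(1-\delta)\,\mathrm{OPT}.$$

There are $2^{\mathrm{poly}(1/\varepsilon)}|I|^{O(1)}$ guesses, and each uses two efficient calls. This proves Theorem 1. ∎

## 6. Limits of the result

Exact optimization is NP-hard, as the following consequence of [1] shows. By [1, Proposition 4.2], computing the fluid bound $\Phi$ is NP-hard for $\alpha=1/2$. Their Lemma 4.1 and the proof of their Theorem 5.1 give
$$(1-c_{\min}^{-1/2})\Phi\le\mathrm{OPT}\le\Phi.$$
Multiplying $c$ and $T$ by an integer $k$ leaves $\Phi/T$ unchanged. Moreover, $\Phi/T$ has polynomial bit length, because it is the value of a linear program once the support is fixed. With $k=2^{\mathrm{poly}(|I|)}$, the optimum of the scaled dynamic instance therefore determines $\Phi/T$ by rational reconstruction.

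Our dependence on $1/\delta$ is exponential and has not been optimized, so the scheme is of theoretical rather than practical interest. We leave open whether an FPTAS exists. As in the model of [1], the proof assumes that all customers follow the same MNL model.
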